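\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\LM}{\mathsf{LM}}
\newcommand{\LC}{\mathsf{LC}}
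\newcommand{\LT}{\mathsf{LT}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\orbit}{\mathsf{orbit}}
\newcommand{\gdiv}{\sqsubseteq^{\mathrm{div}}_{\G}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Computing Equivariant Gröbner Bases\\ One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a polynomial ring $\K[\X]$ whose indeterminates are totally ordered and
are permuted by a group $\G$ of order preserving maps. Ghosh and Lopez proved that
$\G$-invariant ideals have computable equivariant Gröbner bases, provided that the
action is effectively oligomorphic and that labelled monomials are
well-quasi-ordered. We give a simpler proof. We run Buchberger's algorithm in
$\K[\X]$ itself, and let each critical pair choose one variable to be treated as the
largest. Auxiliary variables can then be eliminated one at a time. The proof needs
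neither weak Gröbner bases nor a second, coloured, polynomial ring, and it uses the
well-quasi-ordering hypothesis only for labels in $\omega+1$.
\end{abstract}

\section{Introduction}

Over a field $\K$ and a finite set $\X$ of indeterminates, ideals of $\K[\X]$ are
effective objects. They have finite generating sets by Hilbert's basis theorem, and
Buchberger's algorithm \cite{Buc76} turns such a set into a Gröbner basis, with which
membership is tested by division.

When $\X$ is infinite, one can hope to recover these facts for \emph{equivariant}
ideals, those that are stable under a group $\G$ of renamings of the variables, by
asking for finitely many generators up to renaming. The example to keep in mind is
$\X=\Q$ with its increasing bijections. It already shows the difficulty. The order on
the variables is not well-founded, so a division that is free to bring in new
variables may never end. One therefore wants a basis that reduces each polynomial $p$
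of the ideal \emph{using only the variables of $p$}, although expressing $p$ in terms
of the given generators may require many others.

\subsection{Related Research}

Finite generation up to symmetry goes back to Cohen \cite{Coh67}, and was taken up
again in \cite{AH07,HS12}. Equivariant versions of Buchberger's algorithm for
well-ordered variables appear in \cite{AH08,BD11,HKL18}. For general ordered sets of
variables, Laudone and Snowden \cite{LS23} and Ghosh and Lasota \cite{GLa24} derived
finite generation from a well-quasi-ordering of the monomials. The latter paper also
computes Gröbner bases, again for well-ordered variables.

Ghosh and Lopez \cite[Theorem~2]{GLo25} obtained an algorithm that does not need a
well-order, and theirs is the only proof of this result that we know of. It has two
stages \cite[Sections~4 and~5]{GLo25}. The first develops \emph{weak} equivariant
Gröbner bases and computes them by saturation. The second colours the variables of the
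generators with two colours in all possible ways, transfers the hypotheses to the
doubled set $\X+\X$, computes a weak basis there, and shows that erasing the colours
gives an equivariant Gröbner basis.

\subsection{Contributions}

We give a direct proof of the theorem of Ghosh and Lopez, in the following form. The
terminology is theirs, and is recalled in Section~\ref{sec:prelim}.

\begin{theorem}[Equivariant Gröbner Basis]\label{thm:main}
Let $\G$ act on a totally ordered set $\X$ of indeterminates, and suppose that the
computability assumptions hold. If $(\Mon_{\omega+1}(\X),\gdiv)$ is a
well-quasi-ordering, then from an orbit finite set $H\subseteq\K[\X]$ one can compute
an orbit finite equivariant Gröbner basis of the ideal $\gen{H}$.
\end{theorem}

The statement in \cite{GLo25} assumes that $\Mon_Y(\X)$ is well-quasi-ordered for
every well-quasi-ordered $Y$. It follows from Theorem~\ref{thm:main} by taking
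$Y=\omega+1$.

The proof rests on one observation. Write $p$ as a combination of basis elements, using
as few variables as possible. To show that only variables of $p$ are used, it is enough
to be able to remove \emph{one} superfluous variable $x$. This is what Buchberger's
criterion does for a monomial order that compares the exponents of $x$ first. We
therefore enforce the criterion for all these orders simultaneously. The only cost is
that critical pairs $(f,g)$ become triples $(f,g,x)$, and these still form finitely
many orbits. Weak bases, the doubled ring, the colourings, and the transfer of
hypotheses and conclusions between the two rings all disappear. No result on Gröbner
bases is used as a black box: we include the proof of Buchberger's criterion.

Several ingredients are borrowed. Lemma~\ref{lem:buchberger} is Buchberger's classical
argument, and elimination by a choice of monomial order is equally classical
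\cite[Chapters~2 and~3]{CLO15}. The colouring of \cite{GLo25} applies it to a whole
block of variables at once. Working with many orders together is the idea of universal
Gröbner bases \cite{Wei89}, which \cite[Section~2]{GLo25} mentions as a solution for
finite $\X$. Forbidding new variables during division, and proving termination by
recording the variables of a polynomial alongside its leading monomial, come from
\cite{GLa24,GLo25}. What we add is the reduction to a single eliminated variable, and
the one-stage algorithm that results.

\paragraph{Organisation.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:criterion} gives a
sufficient condition for being an equivariant Gröbner basis, and
Section~\ref{sec:algorithm} computes a set that satisfies it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Polynomials and monomials.}
Throughout, $\K$ is a field and $(\X,\le)$ is a non-empty totally ordered set. For
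$V\subseteq\X$, we write $\Mon(V)$ for the monomials with variables in $V$, and
$\mm(x)$ for the exponent of $x$ in $\mm$. The \emph{domain} $\dom(p)$ is the set of
variables that occur in a polynomial $p$, and $\gen{H}$ is the ideal of $\K[\X]$
generated by $H$. In the \emph{reverse lexicographic} order, as it is called in
\cite{GLo25}, $\mm\prec\nn$ means that $\mm(y)<\nn(y)$ for the largest variable $y$ at
which the two differ. The \emph{leading monomial} $\LM(p)$ of $p\neq0$ is its
$\prec$-largest monomial.

\paragraph{Group actions and orbit finite sets.}
A group $\G$ acting on $\X$ also acts on tuples, monomials and polynomials, by
renaming. A set is \emph{equivariant} if it is stable under $\G$. It is \emph{orbit
finite} if it equals $\orbit(F)=\{\pi f\mid \pi\in\G,\ f\in F\}$ for a finite set $F$,
and algorithms then represent it by $F$.

\paragraph{Well-quasi-orderings.}
A quasi-order is a \emph{well-quasi-ordering} (WQO) if every infinite sequence
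$a_1,a_2,\dots$ has indices $i<j$ with $a_i\le a_j$. For an ordered set $Y$ with least
element $0$, let $\Mon_Y(\X)$ be the set of functions $\X\to Y$ that vanish outside a
finite set. \emph{Divisibility up to $\G$} is the relation $\mc\gdiv\mc'$ that holds
when some $\pi\in\G$ satisfies $\mc(y)\le\mc'(\pi y)$ for all $y\in\X$. The case we
need is $Y=\omega+1=\{0<1<2<\dots<\infty\}$.

\paragraph{Computability assumptions.}
As usual, the field operations and equality in $\K$ are computable. Following
\cite{GLo25}, we assume that the order on $\X$ is computable and preserved by $\G$,
and that the action is \emph{effectively oligomorphic}, which means:
\begin{enumerate}
\item[(A1)] it is decidable whether two tuples of variables lie in the same orbit;
\item[(A2)] each $\X^n$ has finitely many orbits, and given $n$ one can compute a
representative of each of them.
\end{enumerate}

\paragraph{Equivariant Gröbner bases.}
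An equivariant set $\B$ of non-zero polynomials is an \emph{equivariant Gröbner basis}
of an ideal $\I$ if $\gen{\B}=\I$ and every non-zero $p\in\I$ admits some $h\in\B$
with
\[
  \LM(h)\text{ divides }\LM(p)
  \qquad\text{and}\qquad
  \dom(h)\subseteq\dom(p).
\]
In \cite{GLo25} the divisibility is only required up to $\G$, so a basis in this sense
is also a basis in theirs.

\section{Eliminating One Variable at a Time}\label{sec:criterion}

In this section we give a condition on S-polynomials that makes a set an equivariant
Gröbner basis. It involves one monomial order for each variable $x\in\X$, which we call
the \emph{pivot}:
\[
  \mm\prec_x\nn
  \quad\iff\quad
  \mm(x)<\nn(x),\ \text{ or }\ \mm(x)=\nn(x)\text{ and }\mm\prec\nn .
\]
This order is total and compatible with multiplication. For finite $V$, its restriction
to $\Mon(V)$ is a lexicographic order on $\N^V$, hence a well-order. We write $\LM_x$,
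$\LC_x$ and $\LT_x$ for the leading monomial, coefficient and term with respect to
$\prec_x$. Three facts follow directly from the definition.
\begin{enumerate}
\item[(P1)] The exponent of $x$ in $\LM_x(p)$ is the degree of $p$ in $x$.
\item[(P2)] If $y\le x$ for all $y\in V$, then $\prec_x$ and $\prec$ agree on
$\Mon(V)$.
\item[(P3)] For $\pi\in\G$, we have $\mm\prec_x\nn$ if and only if
$\pi\mm\prec_{\pi x}\pi\nn$. Hence $\LM_{\pi x}(\pi p)=\pi\,\LM_x(p)$.
\end{enumerate}
The \emph{S-polynomial} of non-zero polynomials $f$ and $g$ with pivot $x$ is
\[
  \Sp_x(f,g)=\frac{\ml}{\LT_x(f)}\,f-\frac{\ml}{\LT_x(g)}\,g,
  \qquad\text{where }\ml=\operatorname{lcm}(\LM_x(f),\LM_x(g)).
\]
Its variables lie in $\dom(f)\cup\dom(g)$, and all its monomials are $\prec_x\ml$.

\begin{definition}\label{def:closed}
Let $\B$ be a set of non-zero polynomials and let $V\subseteq\X$ be finite. A
\emph{decomposition of $p$ over $V$} is a finite sum
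\[
  p=\sum_i a_i\mm_ih_i,
  \qquad a_i\in\K\setminus\{0\},\quad \mm_i\in\Mon(V),\quad h_i\in\B\cap\K[V].
\]
It is \emph{$x$-standard} if $\LM_x(\mm_ih_i)\preceq_x\LM_x(p)$ for all $i$; for
$p=0$ we require the sum to be empty. The set $\B$ is \emph{closed} if, for all
$f,g\in\B$ and all $x\in\X$, the polynomial $\Sp_x(f,g)$ has an $x$-standard
decomposition over $\dom(f)\cup\dom(g)$.
\end{definition}

The first lemma is the ordinary Buchberger criterion, in the ring $\K[V]$ and for the
order $\prec_x$.

\begin{lemma}\label{lem:buchberger}
Let $\B$ be closed, $V\subseteq\X$ be finite, and $x\in\X$. If $p$ has a decomposition
over $V$, then it has an $x$-standard decomposition over $V$.
\end{lemma}

\begin{proof}
We may assume $p\ne0$. Choose a decomposition over $V$ for which
$\mk=\max_i\LM_x(\mm_ih_i)$ is $\prec_x$-least and, subject to this, is attained by as
few indices as possible. Suppose that it is not $x$-standard. Then $\mk$ cancels in the
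sum, so it is attained at least twice, say for $i=1$ and $i=2$. Put $c_i=\LC_x(h_i)$
and $\nn=\mk/\operatorname{lcm}(\LM_x(h_1),\LM_x(h_2))\in\Mon(V)$. Then
$\nn\,\Sp_x(h_1,h_2)=\mm_1h_1/c_1-\mm_2h_2/c_2$, so that
\[
  a_1\mm_1h_1+a_2\mm_2h_2
  =\Bigl(a_2+\frac{a_1c_1}{c_2}\Bigr)\mm_2h_2+a_1c_1\,\nn\,\Sp_x(h_1,h_2).
\]
Since $\B$ is closed, $\Sp_x(h_1,h_2)$ has an $x$-standard decomposition over
$\dom(h_1)\cup\dom(h_2)\subseteq V$. After multiplication by $\nn$, its summands have
leading monomials $\prec_x\mk$. Substituting, we obtain a decomposition of $p$ over $V$
in which no summand exceeds $\mk$ and fewer summands, possibly none, attain it. This
contradicts our choice.
\end{proof}

We now use the freedom to choose the pivot.

\begin{lemma}\label{lem:elimination}
A closed equivariant set $\B$ is an equivariant Gröbner basis of $\gen{\B}$.
\end{lemma}

\begin{proof}
Let $p\in\gen{\B}$ be non-zero. It has a decomposition over some finite set $V$, which
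we take minimal for inclusion. Clearly $\dom(p)\subseteq V$.

Suppose that some $x\in V$ does not occur in $p$. By Lemma~\ref{lem:buchberger}, $p$
has an $x$-standard decomposition $\sum_i a_i\mm_ih_i$ over $V$. By (P1), each
$\mm_ih_i$ has degree $0$ in $x$, and hence so do $\mm_i$ and $h_i$. This is a
decomposition over $V\setminus\{x\}$, against minimality. Therefore $V=\dom(p)$.

Now apply Lemma~\ref{lem:buchberger} with $x=\max V$, or with any $x$ if $V$ is empty.
By (P2) we get a decomposition over $\dom(p)$ with $\LM(\mm_ih_i)\preceq\LM(p)$ for all
$i$. The monomial $\LM(p)$ occurs in some summand, and for that summand
$\mm_i\LM(h_i)=\LM(p)$ and $\dom(h_i)\subseteq\dom(p)$.
\end{proof}

\begin{example}
The order $\prec$ alone would not be enough. Let $\X$ consist of a copy of $\Q$ and a
least variable $t$, let $\G$ be the group of increasing bijections of $\X$, and let
$H=\{y-t\mid y\ne t\}$. For distinct $y,z\neq t$, the S-polynomial of $y-t$ and $z-t$
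with respect to $\prec$ has the standard decomposition $t(y-t)-t(z-t)$. Thus $H$ passes
Buchberger's test for $\prec$. However, $z-y$ lies in $\gen{H}$, and no element of $H$
has its domain inside $\{y,z\}$. The pivot $t$ finds the missing polynomial, since
$\Sp_t(y-t,z-t)=z-y$.
\end{example}

\section{Computing a Closed Set of Generators}\label{sec:algorithm}

To prove Theorem~\ref{thm:main}, it remains to extend $H$ to a closed orbit finite set
that generates the same ideal. We do so by adding remainders of S-polynomials.

Let $V$ be finite and $p\in\K[V]$. To \emph{divide $p$ by $\B$ over $V$ with pivot
$x$}, start from $r=p$. As long as $r\neq0$ and some $h\in\B\cap\K[V]$ is such that
$\LM_x(h)$ divides $\LM_x(r)$, pick any such $h$ and replace $r$ by
$r-(\LT_x(r)/\LT_x(h))\,h$. The polynomial $r$ stays in $\K[V]$ and its leading
monomial decreases, so the process stops. The final $r$ is the \emph{remainder}, and
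$p-r\in\gen{\B}$. If $r=0$, the subtracted terms form an $x$-standard decomposition of
$p$ over $V$. The remainder may depend on the choices made, and this will not matter.

\begin{algorithm}[ht]
\caption{Buchberger's algorithm with pivots.}\label{alg:main}
\KwIn{an orbit finite set $H\subseteq\K[\X]$}
\KwOut{an orbit finite equivariant Gröbner basis of $\gen{H}$}
$\B\gets H\setminus\{0\}$\;
\While{true}{
  compute a finite set $T$ of representatives of the orbits of
  $\B\times\B\times\X$\;
  for each $(f,g,x)\in T$, divide $\Sp_x(f,g)$ by $\B$ over $\dom(f)\cup\dom(g)$ with
  pivot $x$\;
  \eIf{all the remainders are zero}{
    \Return{$\B$}\;
  }{
    pick one non-zero remainder $r$ and set $\B\gets\B\cup\orbit(\{r\})$\;
  }
}
\end{algorithm}

We check in turn that Algorithm~\ref{alg:main} is effective, that it terminates, and
that its output is correct.

\begin{lemma}\label{lem:effective}
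Under the computability assumptions, every step of Algorithm~\ref{alg:main} is
effective.
\end{lemma}

\begin{proof}
At each stage $\B=\orbit(F)$ for a known finite set $F$. Write $f\in F$ as $f(\vec
u_f)$, where the tuple $\vec u_f$ lists $\dom(f)$. The orbit of $f$ consists of the
polynomials $f(\vec v)$ with $\vec v\sim\vec u_f$, where $\sim$ means lying in the same
orbit and is decidable by (A1). For finite $V$, trying all tuples $\vec v$ over $V$ of
the right length shows that $\B\cap\K[V]$ is finite and computable. Hence division is
effective.

To compute $T$, for all $f,g\in F$ use (A2) to list representatives $(\vec v,\vec w,x)$
of the orbits of $\X^{|\vec u_f|}\times\X^{|\vec u_g|}\times\X$. Keep those with $\vec
v\sim\vec u_f$ and $\vec w\sim\vec u_g$. The resulting triples $(f(\vec v),g(\vec
w),x)$ meet every orbit of $\B\times\B\times\X$.
\end{proof}

\begin{lemma}\label{lem:termination}
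If $(\Mon_{\omega+1}(\X),\gdiv)$ is a WQO, then Algorithm~\ref{alg:main} terminates.
\end{lemma}

\begin{proof}
Suppose that it picks infinitely many remainders $r_1,r_2,\dots$, obtained with pivots
$x_1,x_2,\dots$, and put $\mm_i=\LM_{x_i}(r_i)$. Passing to a subsequence, we may
assume that the natural numbers $\mm_i(x_i)$ are non-decreasing. Define
$\mc_i\in\Mon_{\omega+1}(\X)$ by
\[
  \mc_i(y)=
  \begin{cases}
    \infty       & \text{if } y=x_i,\\
    1+\mm_i(y)   & \text{if } y\in\dom(r_i)\setminus\{x_i\},\\
    0            & \text{otherwise.}
  \end{cases}
\]
By hypothesis, there are $i<j$ and $\pi\in\G$ with $\mc_i(y)\le\mc_j(\pi y)$ for all
$y$. The label $\infty$ forces $\pi x_i=x_j$. Moreover, every $y\in\dom(r_i)$ satisfies
\[
  \pi y\in\dom(r_j)\qquad\text{and}\qquad\mm_i(y)\le\mm_j(\pi y).
\]
For $y\neq x_i$ this is read off the labels, because $\pi y\ne x_j$. For $y=x_i$ it
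follows from $1\le\mm_i(x_i)\le\mm_j(x_j)$, where the first inequality is (P1).

Thus $h=\pi r_i$ has $\dom(h)\subseteq\dom(r_j)$, and by (P3) its leading monomial
$\LM_{x_j}(h)=\pi\mm_i$ divides $\LM_{x_j}(r_j)$. But $h$ was already in $\B$ when
$r_j$ was computed, so that division could not have stopped at $r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:effective} and~\ref{lem:termination}, Algorithm~\ref{alg:main}
computes an orbit finite set $\B$. The ideal $\gen{H}$ is equivariant and, by
induction, contains every remainder that is picked. Hence $\gen{\B}=\gen{H}$.

In the last round all remainders are zero. So for each $(f,g,x)\in T$, the polynomial
$\Sp_x(f,g)$ has an $x$-standard decomposition over $\dom(f)\cup\dom(g)$. By (P3) and
the equivariance of $\B$, applying any $\pi\in\G$ to it gives a $\pi x$-standard
decomposition of $\Sp_{\pi x}(\pi f,\pi g)$ over $\dom(\pi f)\cup\dom(\pi g)$. Since
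$T$ meets every orbit of $\B\times\B\times\X$, the set $\B$ is closed. By
Lemma~\ref{lem:elimination}, it is an equivariant Gröbner basis of $\gen{H}$.
\end{proof}

As in \cite{GLo25}, decidability of the equivariant ideal membership problem follows.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, one can decide whether $p\in\gen{H}$,
given a polynomial $p$ and an orbit finite set $H$.
\end{corollary}

\begin{proof}
Compute the basis $\B$, and divide $p$ by $\B$ over $\dom(p)$, with an upper bound of
$\dom(p)$ as pivot. The remainder $r$ lies in $\gen{H}$ if and only if $p$ does. If $r$
were a non-zero element of $\gen{H}$, then (P2) and the definition of an equivariant
Gröbner basis would allow one more division step. So $p\in\gen{H}$ if and only if
$r=0$.
\end{proof}

\section{Concluding Remarks}

Equivariant Gröbner bases are computed by a single run of Buchberger's algorithm, once
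each critical pair carries a pivot. We end with two comments on the hypothesis, which
is used only in Lemma~\ref{lem:termination}.

\paragraph{Sets of labels.}
The proof in \cite{GLo25} uses its hypothesis for $Y=\N\times\N$ with the product
order. This instance already implies ours. Indeed, the map $\varphi$ given by
$\varphi(n)=(n,0)$ and $\varphi(\infty)=(0,1)$ preserves the least element, and
$\varphi(a)\le\varphi(b)$ implies $a\le b$. Hence
$\varphi\circ\mc\gdiv\varphi\circ\mc'$ implies $\mc\gdiv\mc'$. We do not claim that
the two conditions are different.

\paragraph{The equivariant Hilbert basis property.}
For order preserving actions, finite generation of all equivariant ideals is equivalent
to $\Mon_\omega(\X)$ being a WQO (\cite{GLa24}, as stated in
\cite[Theorem~1]{GLo25}). Our argument needs one more label, placed on a single
variable of each monomial to mark the pivot. We do not know whether this label can be
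dispensed with.

\begin{thebibliography}{99}

\bibitem{AH07}
M.~Aschenbrenner and C.~J. Hillar.
Finite generation of symmetric ideals.
\emph{Trans. Amer. Math. Soc.}, 359(11):5171--5192, 2007.

\bibitem{AH08}
M.~Aschenbrenner and C.~J. Hillar.
An algorithm for finding symmetric Gröbner bases in infinite dimensional rings.
In \emph{Proc. ISSAC}, 2008. arXiv:0801.4439.

\bibitem{BD11}
A.~E. Brouwer and J.~Draisma.
Equivariant Gröbner bases and the Gaussian two-factor model.
\emph{Math. Comp.}, 80(274):1123--1133, 2011.

\bibitem{Buc76}
B.~Buchberger.
A theoretical basis for the reduction of polynomials to canonical forms.
\emph{ACM SIGSAM Bull.}, 10(3):19--29, 1976.

\bibitem{Coh67}
D.~E. Cohen.
On the laws of a metabelian variety.
\emph{J. Algebra}, 5:267--273, 1967.

\bibitem{CLO15}
D.~A. Cox, J.~Little, and D.~O'Shea.
\emph{Ideals, Varieties, and Algorithms}.
Springer, fourth edition, 2015.

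\bibitem{GLa24}
A.~Ghosh and S.~Lasota.
Equivariant ideals of polynomials.
In \emph{Proc. LICS}, 2024. arXiv:2402.17604.

\bibitem{GLo25}
A.~Ghosh and A.~Lopez.
Computability of equivariant Gröbner bases.
arXiv:2507.08990, 2025.

\bibitem{HKL18}
C.~J. Hillar, R.~Krone, and A.~Leykin.
Equivariant Gröbner bases.
In \emph{The 50th Anniversary of Gröbner Bases}, Adv. Stud. Pure Math.~77, 2018.
arXiv:1610.02075.

\bibitem{HS12}
C.~J. Hillar and S.~Sullivant.
Finite Gröbner bases in infinite dimensional polynomial rings and applications.
\emph{Adv. Math.}, 229(1):1--25, 2012.

\bibitem{LS23}
R.~P. Laudone and A.~Snowden.
Systems of ideals parametrized by combinatorial structures.
arXiv:2304.03686, 2023.

\bibitem{Wei89}
V.~Weispfenning.
Constructing universal Gröbner bases.
In \emph{Proc. AAECC-5}, Lecture Notes in Comput. Sci.~356, Springer, 1989.

\end{thebibliography}

\end{document}
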